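\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand\A{\mathfrak{A}}
\newcommand\D{\mathfrak{D}}
\newcommand\F{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\PP{\mathcal{P}}
\newcommand\GG{\mathcal{G}}
\newcommand\PGL{\mathrm{PGL}}
\newcommand\PSL{\mathrm{PSL}}
\newcommand\SL{\mathrm{SL}}
\newcommand\supp{\mathop{\mathrm{supp}}}

\title{Recovering a quaternion division algebra from one quotient graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximal order in a quaternion division algebra over a global function field defines a finite quotient of the Bruhat-Tits tree at every split place. Assume that the genus plus the degree of the discriminant exceeds an absolute constant. We prove that, for a set of places of density one, this single unlabelled graph determines both the field and the algebra, among all those with the given field of constants. The main step is a converse to the reciprocity law for quotient graphs: a sparse matrix that commutes with the Hecke operators is a linear combination of Hecke correspondences of small degree.
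\end{abstract}

\section{Introduction}

The theory of groups acting on trees describes an arithmetic group of rank one over a function field through a quotient graph \cite{Se}. For matrix algebras, these graphs are known over rational \cite{Ar,KMS} and elliptic \cite{Ta} function fields. They encode Hecke operators \cite{Lo}, and they have analogs in higher rank \cite{ABS}. For division algebras they are finite, and they describe the reduction of modular curves of $\mathcal D$-elliptic sheaves \cite{Pa,BB}.

Arenas-Carmona \cite{Ar} related the graphs at different places by a reciprocity law, which says that their adjacency matrices commute. For the matrix algebra over $\mathbb P^1$, this law and the shape of the cusps give all the graphs in terms of the first one. A division algebra has no cusps, and the reciprocity law has a large space of solutions. We show that one graph nevertheless determines all the others, because it determines the field and the algebra.

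Let $X$ be a smooth, projective, geometrically irreducible curve of genus $g$ over $\F=\F_q$, with function field $K$. Let $\A$ be a quaternion division $K$-algebra, let $R$ be the sum of its ramified places, and put
$$n=g+\deg R.$$
Places outside $R$ are called split, and $|v|=q^{\deg v}$. Fix a maximal $X$-order $\D$ in $\A$. For a split place $P$, the S-graph $S_P(\D)$ is the quotient of the Bruhat-Tits tree $T_P$ by the unit group of $\D(X\setminus\{P\})$. It is finite, connected and bipartite. It may have multiple edges, but it carries no labels or weights. Let $V$ be the side of the bipartition containing $\D$, and let $M=\#V$.

\begin{thm}\label{t1}
There are absolute constants $c>0$ and $n_0$ such that, if $n\geq n_0$, there is a set $\GG$ of split places with the following properties.
\begin{enumerate}
\item For every $d\geq n/c$, at most $q^{(1-c)d}$ places of degree $d$ lie outside $\GG$.
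\item Let $P\in\GG$. Let $\D'$ be a maximal order in any quaternion algebra $\A'$ over any function field $K'$ with field of constants $\F$, and let $P'$ be a place splitting $\A'$. Then every isomorphism of graphs $S_P(\D)\to S_{P'}(\D')$ is induced on $V$ by a ring isomorphism $\A\to\A'$. In particular, if the graphs are isomorphic then $K\cong K'$.
\end{enumerate}
\end{thm}

There is no restriction on $q$. The theorem implies that the conjugacy class of the unit group in $\mathrm{Aut}(T_P)$ determines the algebra. This is a form of strong rigidity for groups that are virtually free, so that the theorems of \cite{Ma} do not apply to them. As an example, take $K=\F(t)$ and $R=Q_1+Q_2$, with $\deg Q_1=2$ and $\deg Q_2=r$ large. Every such choice gives a $(|P|+1)$-regular graph with $2(q^r-1)/(q-1)$ vertices. For $P\in\GG$ this graph determines $R$ up to an automorphism of $K$.

The set $V$ does not depend on $P$. For maximal $X$-orders $x$ and $y$, define the divisor
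$$\delta(x,y)=\sum_{v\notin R}\mathrm{dist}_{T_v}(x_v,y_v)\,v.$$
The group $G=\A^*/K^*$ acts on maximal orders by conjugation. Let $\Gamma\subseteq G$ be the image of the elements with reduced norm in $\F^*$, and let $\Omega$ be the set of $x$ for which $\delta(\D,x)$ has even coefficients. Then $V=\Gamma\backslash\Omega$ (\S2), and this is how ring isomorphisms act in Theorem \ref{t1}. Let $\alpha\in G$, and let $E$ be an effective divisor prime to $R$ with $E\equiv\delta(\D,\alpha\D)$ modulo $2$. The \emph{Hecke matrix} $H_{\alpha,E}$ acts on functions on $V$ by
$$(H_{\alpha,E}f)(x)=\sum_{\delta(\alpha x,y)=E}f(y).$$
Its \emph{degree} is its row sum $\psi(E)=\prod_{v\in\supp E}|v|^{e_v-1}(|v|+1)$, where $E=\sum e_vv$. We write $H_D=H_{1,2D}$. Let $N_P(x,y)$ be the number of neighbors in $T_P$ of a lift of $x$ that lie over $y$. Then $H_P$ is the restriction of $N_P^2-(|P|+1)$ to $V$. The reciprocity law becomes $H_PH_Q=H_QH_P$, and it has the following converse.

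\begin{thm}\label{t2}
Assume $n\geq n_0$. Let $\mu$ be a complex $V\times V$ matrix with at most $b\leq M^c$ non-zero entries in each row and column. If $\mu$ commutes with $H_Q$ for every split place $Q$, then $\mu$ is a linear combination of Hecke matrices whose degrees add up to at most $2b$.
\end{thm}

For a given place, of any degree, we have a criterion that can be checked on the graph. It holds for all $P\in\GG$.

\begin{thm}\label{t3}
Assume that $n\geq n_0$ and that $H_P$ has no repeated eigenvalue. Then in Theorem \ref{t2} it suffices that $\mu$ commute with $H_P$. Moreover, the conclusion of Theorem \ref{t1}(2) holds at $P$ for every isomorphism carrying $N_P$ to $N_{P'}$.
\end{thm}

We do not recover the place $P$, and we do not know whether Theorem \ref{t1} holds at every place.

The closest earlier result that we know is due to Mayo \cite{My}. He shows that, for a fixed characteristic and a set of primes $\ell$ of density one, the supersingular $\ell$-isogeny graph has no non-trivial automorphism other than Frobenius. That result concerns a single algebra over $\mathbb Q$, and we share with it the idea of working at a generic place. Theorem \ref{t2} is a finite analog of the results of Clozel and Ullmo \cite{CU} on algebraic correspondences that commute with Hecke correspondences. A function field can also be recovered from infinite families of abelian $L$-functions \cite{CD,BV}.

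The proof goes as follows. A sparse solution of the reciprocity law allows us to lift most walks from one set of orders to another (\S4). Closed walks then give isomorphisms between the reductions of the two algebras at many places, and these can be interpolated (\S5). A graph with simple spectrum determines the algebra generated by all the $H_Q$, and sparsity singles out the $H_Q$ inside it (\S6).

\section{Orders and Hecke matrices}

The group $\Gamma$ is normal in $G$, contains all squares, and preserves $\Omega$. By strong approximation, every $\Gamma$-orbit in $\Omega$ contains an order that agrees with $\D$ outside $P$. Two such orders are $\Gamma$-equivalent exactly when they are conjugate by a unit of $\D(X\setminus\{P\})$. This proves $V=\Gamma\backslash\Omega$. The other side of $S_P(\D)$ is obtained by replacing $\D$ with a neighbor at $P$. Writing $x=h\D h^{-1}$, with $h$ an idele of reduced norm $1$, we also identify $V$ with the set of classes of right $\D$-ideals of principal norm.

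Since $\alpha^2\in\Gamma$, and the trees have valency at least $3$, we have
\begin{equation}\label{square}
H_{\alpha,E}^2=\sum_{0\leq D\leq E}c_DH_D,\qquad\textnormal{with all }c_D>0.
\end{equation}
Hecke matrices commute with every $H_D$. For a second order $\D'\subseteq\A'$ and a ring isomorphism $\Theta:\A\to\A'$, the same formula defines a $V\times V'$ matrix $H_{\Theta,E}$ whenever $E\equiv\delta(\Theta\D,\D')$ modulo $2$. It has at most $\psi(E)$ non-zero entries in each row and column.

We give $x\in V$ the mass $1/\#\Gamma_x$. The stabilizer $\Gamma_x$ has order $1$ or $q+1$, and the operators $H_D$ are self-adjoint for this measure. By Eichler's mass formula \cite{Vi}, the total mass is
$$m=q^{3g-3}\zeta_K(2)\prod_{v\in R}(|v|-1).$$
We have $|v|-1\geq|v|^{1/2}$, except at the places of norm $2$, which number at most $3g+3$. Hence
\begin{equation}\label{size}
q^{n/2-5}\leq M\leq q^{O(n)}.
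\end{equation}
In all that follows, $o(1)$ refers to $n\to\infty$, uniformly in everything else. Note that both $q$ and $n$ are $M^{o(1)}$.

\begin{prop}\label{loops}
There are absolute constants $C,c_1>0$ such that, for every $j\geq0$, at most $q^{C(j+1)}M^{1-c_1}$ classes $x\in V$ admit an element $\gamma\in\Gamma\setminus\{1\}$ with $\deg\delta(x,\gamma x)\leq j$.
\end{prop}

\begin{proof}
Write $\delta(x,\gamma x)=2D$, and represent $\gamma$ by an element with norm in $\F^*$. Its trace lies in $H^0(X,D)$, so for a given $D$ there are at most $q^{\deg D+2}$ characteristic polynomials. The extension $L=K(\gamma)$ is separable, since otherwise $\gamma^2$ would be a constant in characteristic $2$, and $\gamma$ would be a scalar. The order $\OO_X\oplus\OO_X(-D)\gamma$ has a discriminant of degree $2\deg D$. So $x\cap L$ is one of at most $2^{\deg D}$ orders $\mathfrak H$, each with a conductor of degree at most $\deg D$.

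The ideal classes equipped with an optimal embedding of $\mathfrak H$ form at most $2^{\#R}$ orbits under $\mathrm{Pic}(\mathfrak H)$. Indeed, there is one local orbit at each split place and at most two at each ramified place \cite{Vi}. In each orbit, the classes of principal norm are permuted transitively by the kernel of the norm map $\mathrm{Pic}(\mathfrak H)\to\mathrm{Pic}(X)$. By class field theory and Weil's bound for the $L$-function of $L/K$, this kernel has order at most
$$2(q+1)^{\deg D}(\sqrt q+1)^{2g+2\deg D}.$$

The zeta function of $X$ is dominated coefficientwise by $(1-qu)^{-2g-2}$. Taking $u=q^{-14}$, we see that there are at most $1.001^{g+1}q^{14j}$ choices for $D$. Dividing the resulting bound by $m$ gives
$$q^{O(j+1)}\left(\frac{1.001(\sqrt q+1)^2}{q^3}\right)^{g}\prod_{v\in R}\frac2{|v|-1}.$$
A place with $|v|\geq4$ contributes at most $|v|^{-1/4}$ to the product, and there are $O(g+1)$ other places. For $q\geq3$, the quantity in parentheses is less than $1/q$ and no factor of the product exceeds $1$. For $q=2$, the quantity in parentheses is less than $0.73$, there are at most $0.42g+O(1)$ places of norm $2$ by \cite{DV}, and $0.73\cdot2^{0.42}<1$. In all cases the expression is at most $q^{O(j+1)-c'n}$ for an absolute $c'>0$. The result follows from (\ref{size}).
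\end{proof}

Taking $j=0$ shows that $m=(1+o(1))M$.

\section{Spectra of quotient graphs}

We use the following consequence of the work of Jacquet-Langlands and Drinfeld \cite{JL,Dr}; see also \cite{La}. Let $\pi$ be an infinite dimensional automorphic representation of the idele group $\A_{\mathbb A}^*$, with central character of finite order. It has multiplicity one. It is determined by an $\ell$-adic local system $\sigma_\pi$ of rank two, pure of weight $0$, whose Frobenius eigenvalues are the Satake parameters of $\pi$. If $\pi$ has a vector fixed by $\D_{\mathbb A}^*$, then such vectors form a line, $\sigma_\pi$ is lisse outside $R$, and inertia at the places in $R$ acts through a non-trivial unipotent group.

Let $\chi_r$ be the irreducible character of $\mathrm{SO}(3)$ of dimension $2r+1$.

\begin{prop}\label{equi}
The functions on $V$ have an orthogonal basis $1,f_1,\dots,f_{M-1}$ of common eigenfunctions of the $H_D$. For each split $v$ there are conjugacy classes $u_i(v)$ in $\mathrm{SO}(3)$ such that $H_v$ and $H_{2v}$ act on $f_i$ by
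$$|v|\chi_1(u_i(v))-1\qquad\textnormal{and}\qquad|v|^2\chi_2(u_i(v))-|v|\chi_1(u_i(v)).$$
Let $i\neq j$ and $(r,s)\neq(0,0)$, and assume that $q^d/n^2$ exceeds a suitable absolute constant. Then the mean of $\chi_r(u_i(v))\chi_s(u_j(v))$ over the split places of degree $d$ is $O\big((r+1)(s+1)nq^{-d/2}\big)$.
\end{prop}

\begin{proof}
The set $V$ embeds in the finite quotient of $\A^*\backslash\A_{\mathbb A}^*/\D_{\mathbb A}^*$ by a central idele of positive degree. So the functions on $V$ are spanned by the restrictions of the fixed lines of automorphic representations. One dimensional representations restrict to constants, and representations that are twists of each other have the same restriction. The class $u_i(v)$ is the adjoint Satake parameter, and the eigenvalues are given by the usual formulas.

The geometric monodromy group of $\sigma_\pi$ is reductive by purity. It contains a non-trivial unipotent element, whence it contains $\SL_2$. For two representations, Goursat's lemma shows that the joint adjoint geometric monodromy group is either $\PGL_2\times\PGL_2$ or the graph of an inner automorphism. Such a graph is its own normalizer, so in the latter case it also contains the arithmetic monodromy, and the representations are twists of each other. Thus different twist classes have different systems of eigenvalues, and the non-zero restrictions give the required basis.

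For $i\neq j$, the sheaf with character $\chi_r\otimes\chi_s$ is therefore tame, pure of weight $0$, geometrically irreducible and non-constant. Its only compactly supported cohomology on $X\setminus R$ is $H^1_c$, of dimension at most $2n$ times the rank. The estimate follows from the trace formula and Deligne's theorem \cite{De}, since only $O(nq^{d/2})$ points of $X(\F_{q^d})$ have degree less than $d$.
\end{proof}

We define $\GG$ as the set of split places $P$, with $|P|\geq M^{30}$, for which the $M$ eigenvalues of $H_P$ differ pairwise by at least $|P|^{3/4}$.

\begin{cor}\label{dense}
The set $\GG$ satisfies Theorem \ref{t1}(1).
\end{cor}

\begin{proof}
Let $h\geq0$ be a smooth function, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $0<\epsilon<1$, the function $h\big((\chi_1(u)-\chi_1(u'))/\epsilon\big)$ on $\mathrm{SO}(3)^2$ has Haar integral $O(\epsilon^{1/2})$. By integration by parts, its Fourier coefficients satisfy $\sum(r+1)(s+1)|c_{rs}|=O(\epsilon^{-C})$ for an absolute $C\geq1$. So the proportion of places of degree $d$ with $|\chi_1(u_i)-\chi_1(u_j)|\leq\epsilon$ for some $i\neq j$ is
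$$O\big(M^2(\epsilon^{1/2}+n\epsilon^{-C}q^{-d/2})\big).$$
Take $\epsilon=q^{-d/4C}$ and use (\ref{size}). The eigenvalue $|P|^2+|P|$ of the constants is far from the others.
\end{proof}

\begin{prop}\label{support}
There is a power $N_1=M^{o(1)}$ of $q$ such that every non-zero common eigenfunction $f$ of the $H_v$ with $|v|=N_1$ is non-zero at $M^{1-o(1)}$ points of $V$.
\end{prop}

\begin{proof}
Choose $N_1$ between $Cn^2$ and $Cqn^2$, for a large constant $C$. Let $Y\subseteq\Omega$ be the support of $f$, and let $\eta m$ be its mass in $V$. Fix $x\in Y$ and $v$ of norm $N_1$. Each of the $N_1^2+N_1$ orders $y$ with $\delta(x,y)=2v$ either lies in $Y$ or is at distance $2v$ from a second point of $Y$. Otherwise we would have $f(y)=0$ and $(H_vf)(y)=f(x)\neq0$. A point of $Y$ at distance $2v$ from $x$ accounts for $N_1$ such orders $y$, and a point at distance $4v$ accounts for one. Therefore
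$$(N_1^{-1}H_v+N_1^{-2}H_{2v})1_Y\geq1\quad\textnormal{on }Y.$$
By Proposition \ref{equi}, the mean over $v$ of this operator has norm $O(nN_1^{-1/2})\leq1/2$ on the functions orthogonal to the constants. On the constants its norm is at most $3N_1^2$. Pairing with $1_Y$ gives $1\leq3\eta N_1^2+1/2$.
\end{proof}

We also need congruence covers of $V$. Let $x_0\in\Omega$, let $S$ be a finite set of split places, and let $U$ be an open subgroup of the stabilizer $U_0$ of $x_0$ in $\prod_{v\in S}\PGL_2(K_v)$. Let $\Gamma_U$ be the pre-image of $U$ in $\Gamma$, and put
$$V_U=\Gamma_U\backslash\{x\in\Omega\mid x_v=x_{0,v}\textnormal{ for }v\in S\},\qquad i(U)=[\Gamma_{U_0}:\Gamma_U].$$
By strong approximation, $V_{U_0}=V$, the set $V_U$ has mass $i(U)m$, and the closure of $\Gamma_{U_0}$ in $U_0$ contains the image of $\prod_{v\in S}\SL_2(\OO_v)$. Functions on $V_U$ are restrictions of automorphic forms to the ideles of norm one, so purity gives, for split $Q\notin S$,
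\begin{equation}\label{raman}
\|H_Q\|\leq3|Q|\quad\textnormal{on the functions on $V_U$ orthogonal to the constants.}
\end{equation}
Suppose in particular that $S=\supp E$ and that $U$ is the stabilizer of a pair $(x_0,y_0)$ with $\delta(x_0,y_0)=E$. Then $i(U)=\psi(E)$, and $V_U$ is the set of $\Gamma$-orbits of pairs $(x,y)$ with $x\in\Omega$ and $\delta(x,y)=E$. We denote it by $V(E)$.

\section{Lifting of walks}

In this section and the next we consider two orders $\D\subseteq\A$ and $\D'\subseteq\A'$, with the same field of constants and with $\#V=\#V'=M$. By (\ref{size}), $n'$ tends to infinity with $n$. We fix a number $a\in(0,a_0]$, where $a_0<1/3$ is an absolute constant chosen below. All statements assume that $n$ is large in terms of $a$, and implied constants may depend on $a$. Only two values of $a$ will be used.

Let $N=q^k$ be the largest power of $q$ not exceeding $M^a$, and put $B=N^{1/100}$. Let $\PP$ be the set of split places of $K$ of degree $k$, so that $\#\PP=N^{1-o(1)}$. An order $x$ is \emph{good} if $\deg\delta(x,\gamma x)>40k$ for all $\gamma\neq1$ in $\Gamma$, and likewise in $\Omega'$. By Proposition \ref{loops}, we can choose $a_0$ so that all but $MN^{-10}$ classes in $V$, and in $V'$, are good.

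An \emph{$a$-intertwiner} is a non-zero $V\times V'$ matrix $\mu$, with at most $B$ non-zero entries in each row and column, such that
$$H_P\mu=\mu H'_{P'}$$
for a degree preserving injection $P\mapsto P'$ from the split places of $K$ of norm at most $N$ to the split places of $K'$. Fix one. Let $Z\subseteq V\times V'$ be its support, and let $\tilde Z$ be the pre-image of $Z$ in $\Omega\times\Omega'$. The column space of $\mu$ is stable under these $H_P$, so Proposition \ref{support} gives
\begin{equation}\label{zsize}
M^{1-o(1)}\leq\#Z\leq BM.
\end{equation}
By self-adjointness, the function $\kappa(x,y)=\mu_{xy}\#\Gamma'_y$ on $\Omega\times\Omega'$ satisfies
\begin{equation}\label{wave}
\sum_{\delta(x,x^*)=2P}\kappa(x^*,y)=\sum_{\delta(y,y^*)=2P'}\kappa(x,y^*).
\end{equation}

Let $z=(x,y)\in\tilde Z$ have good coordinates. Consider the divisors of degree at most $20k$ that have the form $\delta(x,x^*)$ with $(x^*,y)\in\tilde Z$, or $\delta(y,y^*)$ with $(x,y^*)\in\tilde Z$. By goodness, each non-zero entry in the row or column of $z$ gives at most one of them. We say that $z$ is \emph{clear} at $P\in\PP$ if $P$ occurs in no divisor of the first kind and $P'$ in none of the second kind. This fails for at most $40B$ places. A point with a coordinate that is not good is clear nowhere. By (\ref{zsize}), a random element of $Z$ is clear at a random $P\in\PP$ with probability at least $1-N^{-0.98}$. All random choices are uniform.

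A \emph{$P$-edge} joins points $z=(x,y)$ and $z_1=(x_1,y_1)$ of $\tilde Z$, both clear at $P$, with $\delta(x,x_1)=2P$ and $\delta(y,y_1)=2P'$. We say that it lies over $x_1$ and over $y_1$. The \emph{directions} at $x$ are the $N+1$ neighbors of $x_P$ in $T_P$. Each $x_1$ as above lies in one direction.

\begin{lem}\label{edges}
\begin{enumerate}
\item At most one $P$-edge from $z$ lies over a given $x_1$, or over a given $y_1$. The function $\kappa$ takes the same value at both ends of an edge.
\item The $P$-edges from $z=(x,y)$ induce an injective, partially defined map $\beta_{z,P}$ from the directions at $x$ to the directions at $y$.
\item For random $z\in Z$, $P\in\PP$ and $x_1$, there is a $P$-edge from $z$ over $x_1$ with probability at least $1-N^{-0.96}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be clear at $P$, and let $\delta(x,x_1)=2P$. At the point $(x_1,y)$, the left side of (\ref{wave}) reduces to $\kappa(z)\neq0$. So there is a point $z_1=(x_1,y_1)\in\tilde Z$ with $\delta(y,y_1)=2P'$, which we call a continuation of $z$. If $z_1$ is clear, the right side reduces to $\kappa(z_1)$. The same holds with the coordinates exchanged, and (1) follows.

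Let $(x_1,y_1)$ and $(x_2,y_2)$ be the ends of two edges from $z$, with $x_1\neq x_2$ in the same direction. This means that $\delta(x_1,x_2)=2P$. Then $(x_1,y_1)$ has a continuation $(x_2,y^*)$, and $\delta(y^*,y_2)\leq6P'$. As $(x_2,y_2)$ is clear, $y^*=y_2$. So $y_1$ and $y_2$ lie in the same direction. The converse is symmetric, which proves (2).

For (3), suppose that $z$ is clear at $P$ and that the edge is missing. Then there is a continuation $z_1$ that is not clear. Given $P$ and the class of $z_1$, there are at most $N^2+N$ choices for the $\Gamma$-orbit of $(x,x_1)$, and at most $B$ for the class of $y$. So the edge is missing with probability at most $(1+B)N^{-0.98}$.
\end{proof}

Fix an integer $\lambda$, depending only on $a$, with $(3/N)^\lambda\leq M^{-10}$. A \emph{walk} $\omega$ from $x_0$ consists of places $Q_1,\dots,Q_\lambda\in\PP$ and orders $x_1,\dots,x_\lambda$ with $\delta(x_{i-1},x_i)=2Q_i$. It has at most one \emph{lift} to a sequence of edges from $z_0=(x_0,y_0)$. The end of the lift is denoted $z(\omega)=(x(\omega),y(\omega))$. We call $\omega$ \emph{$P$-regular} if it lifts, no $Q_i$ equals $P$, and the maps $\beta_{z_0,P}$ and $\beta_{z(\omega),P}$ are defined and equal on at least $99.9\%$ of the directions. This makes sense because the completions at $P$ and $P'$ do not change along the lift.

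\begin{lem}\label{ladder}
There is a point $z_0\in\tilde Z$ such that, for random $P$, a random walk from $x_0$ is $P$-regular with probability at least $1-N^{-0.95}$.
\end{lem}

\begin{proof}
Choose $z_0$, $\omega$ and $P$ at random, and also an order $\hat x_0$ with $\delta(x_0,\hat x_0)=2P$. Outside an event of probability at most $\lambda/\#\PP$, no $Q_i$ equals $P$. Let $\hat x_i$ agree with $\hat x_0$ at $P$ and with $x_i$ elsewhere. We look for three things: the lift $z_0,\dots,z_\lambda$ of $\omega$, a $P$-edge from each $z_i$ to a point $\hat z_i$ over $\hat x_i$, and a lift $w_0,\dots,w_\lambda$ of the walk $(\hat x_i)$ with $w_0=\hat z_0$.

For a fixed place, a step along a random edge is given by a symmetric substochastic matrix on $Z$, since ends of edges have trivial stabilizers. So each of these points falls in any given class with probability at most $1/\#Z$. By Lemma \ref{edges}(3), all $3\lambda+1$ edges exist with probability $1-O(N^{-0.96})$.

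When they exist, $w_i=\hat z_i$ by induction. Indeed, both points lie over $\hat x_i$, and their second coordinates are at distance at most $4P'+4Q_i'$. This distance does not involve $Q_i'$ because $w_i$ is clear at $Q_i$, and it does not involve $P'$ because $\hat z_i$ is clear at $P$. Now the completion at $P'$ of the second coordinate of $w_i$ is independent of $i$. Hence $\beta_{z_0,P}$ and $\beta_{z_\lambda,P}$ agree on the direction of $\hat x_0$. The lemma follows from Markov's inequality and averaging over $z_0$.
\end{proof}

We fix such a point $z_0=(x_0,y_0)$. Its coordinates are good. By (\ref{raman}), given any places $Q_1,\dots,Q_\lambda$ outside $S$, the walk ends at a given point of $V_U$ with probability at most
\begin{equation}\label{mix}
\frac{1+o(1)}{i(U)M}+M^{-10}.
\end{equation}
Suppose that the lifts of $\omega$ and $\omega_0$ end in the same class of $Z$. Then there is a unique pair $(\gamma,\gamma')\in\Gamma\times\Gamma'$ with $z(\omega)=(\gamma,\gamma')z(\omega_0)$. We call it the \emph{loop} of $\omega$ and $\omega_0$. Both $\delta(x_0,\gamma x_0)$ and $\delta(y_0,\gamma'y_0)$ have degree at most $4\lambda k$. We always represent $\gamma$ and $\gamma'$ by elements with norm in $\F^*$.

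\begin{lem}\label{cosets}
Let $W$ be a set of walks that avoid $S$ and whose lifts end in one class of $Z$. Assume that $W$ has probability at least $1/(200BM)$, and fix $\omega_0\in W$. Then the first coordinates of the loops of $\omega$ and $\omega_0$, for $\omega\in W$, meet at least $\min(i(U),M^9)/(600B)$ cosets $\Gamma_U\gamma$. The same holds for the second coordinates, if the places $Q_i'$ avoid a given set $S'$.
\end{lem}

\begin{proof}
Walks giving the same coset end at the same point of $V_U$, so the first statement follows from (\ref{mix}). By Lemma \ref{edges}(1), distinct walks in $W$ give distinct walks from $y_0$, of the same probability. This gives the second.
\end{proof}

\section{Reconstruction of the algebra}

\begin{prop}\label{main}
Let $\mu$ be an $a$-intertwiner. There are a ring isomorphism $\Theta:\A\to\A'$ and a divisor $E$ such that $\mu$ takes one non-zero value on at least $0.9\,\psi(E)M$ positions where $H_{\Theta,E}$ equals $1$. If $\A'=\A$ and $P'=P$ for all $P$, then $\Theta$ is inner.
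\end{prop}

Put $\eta=N^{-0.4}$. A place $P\in\PP$ is \emph{regular} if all but a proportion $\eta$ of the walks are $P$-regular. A walk is \emph{regular} if it is $P$-regular for all but a proportion $\eta$ of the places. By Lemma \ref{ladder}, all but a proportion $\eta$ of the places, and of the walks, are regular. A \emph{regular loop} is the loop of two regular walks.

For $t\in Z$, let $W(t)$ be the set of regular walks whose lifts end in $t$. We call $t$ \emph{heavy} if $W(t)$ has probability at least $1/(100BM)$. By (\ref{zsize}), the sets $W(t)$ with $t$ heavy have total probability at least $0.98$.

\begin{lem}\label{local}
For each regular $P$, there is a ring isomorphism $\rho_P$ from the reduction of $x_0$ modulo $P$ to the reduction of $y_0$ modulo $P'$, such that $\rho_P(\gamma)$ is a scalar multiple of $\gamma'$ for every loop of two $P$-regular walks.
\end{lem}

\begin{proof}
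Both reductions are $2\times2$ matrix algebras over a field with $N$ elements, and the directions form the corresponding projective lines. Put $\beta=\beta_{z_0,P}$. The maps $\beta_{z,P}$ are equivariant under $\Gamma\times\Gamma'$. So a loop of two $P$-regular walks satisfies $\beta\gamma=\gamma'\beta$ on at least $99.8\%$ of the directions.

The $P$-regular walks that end in a suitable class of $Z$ have probability at least $1/(2BM)$. Apply Lemma \ref{cosets} to them, with $U$ the principal congruence subgroup at $P$. At least half of the resulting elements of $\PGL_2(\F_N)$ lie in one coset of $J=\PSL_2(\F_N)$. After changing $\omega_0$, we obtain loops whose reductions form a set $Y\subseteq J$ of density at least $1/(1200B)$.

If all non-trivial irreducible representations of a finite group have dimension at least $e$, then every subset $Y$ of density greater than $e^{-1/3}$ has $Y^3$ equal to the group \cite{Go,NP}. For $J$ we can take $e=(N-1)/2$, so $Y^3=J$.

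Hence, for every $h\in J$, there is an element $h'\in\PGL_2(\F_N)$ with $\beta h=h'\beta$ on at least $99\%$ of the directions. A projective transformation is determined by three values, and $\beta$ is injective. So $h'$ is unique and $h\mapsto h'$ is an injective homomorphism. Its image is perfect, and therefore equals $\PSL_2(\F_N)$. Every automorphism of this group is induced by a ring automorphism of the matrix algebra \cite{SW}, and this defines $\rho_P$. Finally, for a loop as in the statement, $(\gamma h\gamma^{-1})'=\gamma'h'\gamma'^{-1}$ for all $h\in J$. As $J$ has trivial centralizer in $\PGL_2(\F_N)$, the result follows.
\end{proof}

\begin{lem}\label{global}
There is a ring isomorphism $\Theta:\A\to\A'$ such that $\Theta(\gamma)=\gamma'$ in $\A'^*/K'^*$ for every regular loop. Its restriction $\theta:K\to K'$ takes $P$ to $P'$ for $N^{1-o(1)}$ places $P\in\PP$. The orders $\Theta x_0$ and $y_0$ differ at $O(k)$ places.
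\end{lem}

\begin{proof}
A given regular loop satisfies the conclusion of Lemma \ref{local} for all but a proportion $3\eta$ of $\PP$.

\emph{Coordinates.} Fix a heavy class $t$ and a split place $v$ of degree $k+1$. By Lemma \ref{cosets}, the loops from $W(t)$ reduce to at least $|v|^3/(2000B)$ points of the projective $3$-space of $x_0$ modulo $v$. Four planes cannot contain so many points. So there are regular loops $(\gamma_i,\gamma_i')$, for $1\leq i\leq4$, such that any four of $1,\gamma_1,\dots,\gamma_4$ are linearly independent. Define a basis of $\A$ by $e_i\in K\gamma_i$ and $\sum e_i=1$.

The line bundle $\bigwedge^4x_0$ has degree $-\deg R\leq0$. The exterior product of four elements, each equal to $1$, a loop, or a product of two loops, is a rational section of it with poles of total degree $O(k)$. If it is non-zero, its zeros also have total degree $O(k)$. By Cramer's rule, the structure constants of the basis $(e_i)$, and the coordinates $u_i$ of any regular loop, are functions of degree $O(k)$. Moreover, $(e_i)$ is a local basis of $x_0$ outside a set of places of total degree $O(k)$.

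Reducing at a suitable $P$ shows that any four of $1,\gamma'_1,\dots,\gamma'_4$ are independent too. They define a basis $(e'_i)$ of $\A'$ with the same properties. We have $\rho_P(e_i)=e_i'$ for all but a proportion $O(\eta)$ of $\PP$, and a coordinate $u_j$ of a regular loop vanishes exactly when $u'_j$ does. Call $(f,f')\in K\times K'$ a \emph{matched pair} if it consists of corresponding structure constants, or of the ratios $u_i/u_j$ and $u_i'/u_j'$ for a regular loop. Let $\theta_P$ be the restriction of $\rho_P$ to the center. Each matched pair satisfies
\begin{equation}\label{match}
\theta_P(f(P))=f'(P')\quad\textnormal{for all but a proportion $O(\eta)$ of $\PP$.}
\end{equation}

\emph{The functions $f$ generate $K$.} Let $K_1$ be the field they generate over $\F$. The $K_1$-span $\A_1$ of the $e_i$ is a non-commutative division ring, so $K_1$ is infinite and $\nu=[K:K_1]$ is finite. The first coordinate of each regular loop has a scalar multiple in $\A_1$.

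Suppose $\nu\geq2$. Let $w$ be a place of $K_1$ of very large degree, and let $\mathfrak m$ be its pull-back to $X$. The $\OO_w$-span of the $e_i$ is an order, and the $e_i$ are a basis of $x_0$ at the places in $\mathfrak m$. So the regular loops reduce into the image in $\PGL_2(\OO/\mathfrak m)$ of the units of that order. This subgroup has $O(|w|^3)$ elements. On the other hand, $\SL_2(\OO/\mathfrak m)$ has at least $2^{-\nu}|w|^{3\nu}$ elements, of which at most $2^\nu|w|^{\nu/2}$ are scalars. The pre-image $U$ of our subgroup thus has $i(U)\to\infty$ as $|w|\to\infty$. Since all loops from $W(t)$ lie in $\Gamma_U$, this contradicts Lemma \ref{cosets}. So $K_1=K$. In the same way, the functions $f'$ generate $K'$.

\emph{Interpolation.} For a proportion $N^{-o(1)}$ of $\PP$, the maps $\theta_P$ restrict to the same automorphism of $\F$. We twist the $\F$-structure of $X'$ to make it the identity. For each of these places, choose geometric points of $X$ and $X'$, over $P$ and $P'$, that correspond under $\theta_P$. We obtain a set $\Sigma$ of points on the surface $X\times X'$, no two of which share a coordinate.

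If one member of a matched pair is constant, then (\ref{match}) shows that the other is the same constant. Otherwise, the equation $f(\xi)=f'(\xi')$ defines a nef divisor $C_f$ on $X\times X'$, linearly equivalent to a sum of $O(k)$ geometric fibers of the two projections. It has $O(k)$ components, and any two such divisors have intersection number $O(k^2)$. By (\ref{match}), $C_f$ contains all but a proportion $N^{-0.4+o(1)}$ of $\Sigma$.

Fix one such divisor. It has a geometric component $C$ containing a proportion $N^{-o(1)}$ of $\Sigma$. Then $C$ meets every $C_f$ in $N^{1-o(1)}$ points, and so it is contained in every $C_f$. It is not a fiber, whence both $K$ and $K'$ embed in its function field. There we have $f=f'$ for all matched pairs, so the two images coincide. Thus $C$ is the graph of an isomorphism, and the corresponding map $\theta:K\to K'$ satisfies $\theta(f)=f'$. The points of $\Sigma$ on $C$ give the required places. The map
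$$\Theta\Big(\sum u_ie_i\Big)=\sum\theta(u_i)e_i'$$
respects the structure constants and the regular loops. It takes $x_0$ to $y_0$ at every place where $(e_i)$ and $(e_i')$ are local bases.
\end{proof}

\paragraph{Proof of Proposition \ref{main}.}
We identify $\A'$ with $\A$ through $\Theta$, and put $E=\delta(x_0,y_0)$. Say that a walk \emph{meets} a place $v$ if $v$ is one of the $Q_i$ or $Q_i'$. By (\ref{mix}) with $S=\emptyset$, the walks in $W(t)$ that meet a given place have probability $O\big(1/(M\#\PP)\big)$. So, if $t$ is heavy, at least half of $W(t)$ avoids any given set of $O(k)$ places.

Regular loops now have the form $(\gamma,\gamma)$. Hence $\delta(x(\omega),y(\omega))$ is the same for all $\omega\in W(t)$. If $t$ is heavy, we can compute its coefficient at any place $v$ from a walk that does not meet $v$. It follows that
$$\delta(x(\omega),y(\omega))=E\qquad\textnormal{for all $\omega\in W(t)$ and all heavy $t$.}$$
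The loops of the walks in $W(t)$ that do not meet $\supp E$ fix both $x_0$ and $y_0$ at those places. So Lemma \ref{cosets} gives $\psi(E)\leq600B$, and in particular $\deg E\leq k$.

The walks that do not meet $\supp E$ and lie in some heavy $W(t)$ have probability at least $0.97$. By (\ref{mix}), they reach at least $0.9\,\psi(E)M$ points of $V(E)$. The corresponding pairs have good coordinates. So they give distinct positions in $V\times V'$, at which $H_{\Theta,E}$ equals $1$. By Lemma \ref{edges}(1), $\mu$ equals $\kappa(z_0)$ at all of them.

Assume finally that $\A'=\A$ and $P'=P$. Then $\theta$ is an automorphism of $K$ fixing $N^{1-o(1)}$ places of norm $N$. If $\theta\neq1$, some power $\tau$ of it has prime order. A place of norm $N$ fixed by $\tau$ is either ramified over $K^\tau$ or lies over a place of norm at most $N^{1/2}$. There are only $O(nN^{1/2})$ such places. So $\theta=1$, and $\Theta$ is inner by the Skolem-Noether theorem.\qed

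\paragraph{Proof of Theorem \ref{t2}.}
Take $a=a_0$ and $c\leq a_0/200$, so that $3b\leq B$. If $\mu\neq0$, Proposition \ref{main} gives a Hecke matrix $H$ of some degree $\psi$. Subtracting a suitable multiple of $H$ from $\mu$ removes at least $0.9\,\psi M$ non-zero entries and creates at most $0.1\,\psi M$. We repeat this step. As $\mu$ has at most $bM$ non-zero entries, the degrees used never add up to more than $b/0.8$. So the remainder always has at most $3b$ non-zero entries in each row and column, and it commutes with every $H_Q$. Proposition \ref{main} therefore applies until the remainder is zero.\qed

\section{Isomorphisms of graphs}

We keep the notations $N$, $B$ and $\PP$ attached to a number $a\in(0,a_0]$.

\begin{prop}\label{const}
Let $H$ be a Hecke matrix, and let $\mu$ be a $V\times V$ matrix commuting with all $H_Q$ for $|Q|\leq N$. Assume that both have at most $B/2$ non-zero entries in each row and column.
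\begin{enumerate}
\item The matrix $\mu$ is constant on $\supp H$, apart from at most $MN^{-0.9}$ positions.
\item If this constant is $1$, and $\mu$ has at most $MN^{-0.9}$ non-zero entries outside $\supp H$, then $\mu=H$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $H=H_{\alpha,E}$. We apply \S4 to $\mu+sH$, where the scalar $s$ is chosen so that no entry cancels. The orbits of pairs $(x,y)\in\Omega^2$ with $\delta(\alpha x,y)=E$ form a copy of $V(E)$, which maps onto $\supp H$. By averaging, there is a place $P\in\PP$ at which at most
$$40B\psi(E)M/\#\PP+2\psi(E)MN^{-10}\leq r:=MN^{-0.97}$$
of these orbits are not clear. Two clear points that are adjacent for the operator $H_P$ on $V(E)$ are joined by a $P$-edge, and $H$ equals $1$ at both. So $\mu$ takes the same value at both.

Let $Y$ be a union of level sets of $\mu$ on the clear points, with at most half of the mass of $V(E)$. By (\ref{raman}), at least a third of the steps from $Y$ leave $Y$. All of these end at points that are not clear, so $\#Y\leq3r$. If no level set had more than half of the mass, all would have at most $3r$ points, and some union of them would have more than $3r$ and at most $6r$. This is impossible. So one level set misses at most $4r$ points, which proves (1).

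In (2), the matrix $\mu-H$ has $O(MN^{-0.9})$ non-zero entries. By (\ref{zsize}) it cannot be an $a$-intertwiner, so it is zero.
\end{proof}

\begin{prop}\label{bij}
Let $\D\subseteq\A$ and $\D'\subseteq\A'$ have the same field of constants, with $n$ sufficiently large. Identify $V$ with $V'$ by a bijection. Assume that every $H'_{Q'}$ with $|Q'|\leq M$ commutes with every Hecke matrix of $\A$ of degree at most $M$. Then the bijection is induced by a ring isomorphism between $\A$ and $\A'$.
\end{prop}

\begin{proof}
Take first $a=a_0$. Let $H$ and $H'$ be Hecke matrices of $\A$ and $\A'$, of degrees at most $B/2$, where $H'$ has the form $H'_{D'}$. We claim that
\begin{equation}\label{overlap}
\#(\supp H\cap\supp H')>MN^{-1/2}\quad\textnormal{implies}\quad H=H'.
\end{equation}
Indeed, Proposition \ref{const}(1) for $\A'$ shows that $H$ is non-zero at all but $MN^{-0.9}$ positions of $\supp H'$. All but $MN^{-9}$ of the non-zero entries of $H'$ equal $1$. So both parts of Proposition \ref{const} for $\A$, with $\mu=H'$, give the claim.

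Put $a_1=a_0/1000$. Let $Q'$ be a split place with $|Q'|\leq M^{a_1}$, and let $D'$ be $Q'$ or $2Q'$. The matrix $H'_{D'}$ is an $a_0$-intertwiner from $\A$ to itself. By Proposition \ref{main} and (\ref{overlap}), it equals some $H_{\alpha,E}$, with $\psi(E)\leq3M^{4a_1}$. Applying (\ref{square}) in both algebras gives
$$\supp H'_{D'}\subseteq\supp\big((H'_{D'})^2\big)=\bigcup_{0\leq D\leq E}\supp H_D.$$
There are at most $\psi(E)$ terms in this union, each of degree at most $\psi(E)^2\leq B/2$. So (\ref{overlap}) shows that $H'_{D'}=H_D$ for some $D$.

Now write $H'_{Q'}=H_D$. Its square is a combination of $H'_0$, $H'_{Q'}$ and $H'_{2Q'}$, and hence of three matrices $H_F$. By (\ref{square}), it also involves every $H_F$ with $0\leq F\leq2D$. The matrices $H_F$ with $\deg F\leq k$ have disjoint supports in a good row, so they are linearly independent. It follows that $D$ is a single place $Q$. Comparing row sums gives $|Q|=|Q'|$. The map $Q'\mapsto Q$ is injective, since the matrices $H'_{Q'}$ are distinct.

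The matrix of our bijection is therefore an $a_1$-intertwiner, with the roles of $\A$ and $\A'$ exchanged. Proposition \ref{main} gives an isomorphism $\Theta:\A'\to\A$ and a divisor $E$ with $0.9\,\psi(E)M\leq M$, so $E=0$. Transporting $\A'$ to $\A$ by $\Theta$ turns the bijection into a permutation $\sigma$ of $V$ that fixes at least $90\%$ of the points and conjugates $H_{\theta(Q')}$ to $H_Q$. These two matrices agree at all positions whose row and column are fixed by $\sigma$. Since each column of $H_Q$ has at most $\psi(2Q)$ non-zero entries, some such position in a good row lies in $\supp H_Q$. Hence $Q=\theta(Q')$.

So $\sigma$ commutes with all $H_Q$ for $|Q|\leq M^{a_1}$. Proposition \ref{const}, with $a=a_1$ and $H$ the identity, shows first that $\sigma$ moves at most $MN^{-0.9}$ points, and then that $\sigma=1$.
\end{proof}

\paragraph{Proof of Theorem \ref{t1}.}
Part (1) is Corollary \ref{dense}. Consider an isomorphism as in (2). The graph $S_{P'}(\D')$ is finite, so $\A'$ is a division algebra \cite[Ch.II]{Se}. After replacing $\D'$ with a neighbor if needed, we may assume that $V$ is mapped onto $V'$. By (\ref{size}), $n'$ is large.

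A vertex with trivial stabilizer has valency $|P|+1$. Any other vertex has a stabilizer of order $q+1$, which acts freely on all but at most two of its neighbors in the tree, and its valency is smaller \cite[\S5]{Ar}. Both graphs have vertices of the first kind, by Proposition \ref{loops}. So $|P|=|P'|$, and the isomorphism preserves the orders of the stabilizers. We use it to identify the graphs.

The difference $\Delta=N_P-N_{P'}$ is then self-adjoint, and the absolute values in each of its rows add up to at most $4q$. Hence $\|\Delta\|\leq4q$. Also, $\Delta$ kills the indicator functions of the two sides. On the orthogonal complement of these functions, $N_P$ and $N_{P'}$ have norm $O(|P|^{1/2})$, by (\ref{raman}). Therefore
$$\|H_P-H'_{P'}\|=O(q|P|^{1/2}).$$

Let $T=H'_{Q'}$, with $|Q'|\leq M$. It has norm $O(M^2)$ and commutes with $H'_{P'}$, so $\|TH_P-H_PT\|=O(M^3|P|^{1/2})$. As $P\in\GG$, the off-diagonal entries of $T$ in an orthonormal eigenbasis of $H_P$ are $O(M^3|P|^{-1/4})$. A Hecke matrix $H$ of $\A$ commutes with $H_P$, and so it is diagonal in this basis. If its degree is at most $M$, then
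$$\|TH-HT\|=O(M^5|P|^{-1/4})=O(M^{-2}).$$
In the basis of vertices, the entries of $TH-HT$ are integers bounded by $\sqrt{q+1}$ times this norm. They must vanish, and Proposition \ref{bij} applies.\qed

\paragraph{Proof of Theorem \ref{t3}.}
If $H_P$ has no repeated eigenvalue, any two matrices that commute with $H_P$ commute with each other. So a matrix commuting with $H_P$ commutes with every Hecke matrix, which gives the first statement. An isomorphism as in the second statement identifies $H_P$ with $H'_{P'}$, after replacing $\D'$ with a neighbor if needed. Then every $H'_{Q'}$ commutes with $H_P$, and Proposition \ref{bij} applies again.\qed

\end{document}
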